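\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Property}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\stat}{\mathit{stat}}
\newcommand{\cov}{\mathrel{\widehat{\lhd}}}
\newcommand{\bs}{\mathtt{s}}
\newcommand{\bt}{\mathtt{t}}
\newcommand{\eps}{\varepsilon}
\newenvironment{clauses}
  {\begin{itemize}\setlength{\itemsep}{0pt}\setlength{\parskip}{1pt}}
  {\end{itemize}}

\begin{document}

\title{\bf A short termination proof\\ for the General Schema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The General Schema is a syntactic termination criterion for typed
higher-order rewriting. Blanqui extended it to rules with higher-order
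pattern-matching over positive inductive types. We give a short and
self-contained proof of his strong normalization theorem. We add a
projection for each argument of each constructor, and call a term
computable if it terminates under every stack of projections and
computable arguments. The theorem then follows from one analysis of
infinite reductions and a minimal counterexample, with no need for
reducibility candidates. The proof also justifies the accessibility of
all the arguments of a bound variable, for which earlier arguments need
a condition on types.


\section{Introduction}

In 1991, Jouannaud and Okada proposed the General Schema, a format for
rewrite rules that generalizes primitive recursion of higher type and
guarantees termination in the presence of $\beta$-reduction
\cite{JO91}. With Blanqui, they later extended it to strictly positive
inductive types, describing the allowed right-hand sides by a
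\emph{computable closure} \cite{BJO99,BJO02}.

In 2000, Blanqui carried the schema over to rules that match as in
Klop's Combinatory Reduction Systems \cite{KOR93}, and to all positive
inductive types. The resulting systems are called Inductive Data Type
Systems (IDTSs). His main theorem \cite[Theorem~15]{B00} says that those
which follow the schema are strongly normalizing. Since then, he has
given a detailed and more general treatment of the computable closure
\cite{B16}, and Fuhs and Kop have developed static dependency pairs for
a very similar formalism \cite{FK19}.

\medskip

The proofs in \cite{B00,B16,FK19} use Tait's method \cite{Tait67} in the
following way. Types are interpreted by \emph{candidates}, that is, sets
of terminating terms closed under reduction and under certain
expansions. Base types are interpreted by a fixpoint among candidates,
so the closure conditions have to be verified both for this construction
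and for function types. In \cite{B00}, this part is imported from
\cite{BJO02}. It is followed by a lemma on accessible subterms, a
commutation argument for the well-foundedness of an ordering, and three
inductions: on the computable closure, on that ordering, and on terms.

We show that most of this can be avoided. Our fixpoint is taken among
\emph{arbitrary} sets of stacks, so that only monotonicity has to be
checked. It gives a description of computability which is the same at
all types (Lemma~\ref{lem-exist}), and no induction on types is needed
afterwards. Variables, abstractions, constructors and defined symbols
are handled by a single argument (Lemma~\ref{lem-head}). Of the
computable closure we keep two evident syntactic consequences, and a
measure replaces the commutation argument. Apart from elementary facts
on substitution, we only rely on Tarski's fixpoint theorem and on the
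usual properties of multiset and lexicographic orderings.
Sections~\ref{sec-prelim} and~\ref{sec-schema} recall the definitions,
and Section~\ref{sec-proof} contains the whole proof.

We prove the theorem with all the features it has in \cite{B00}: mutual
and non-strictly positive types, infinitely many symbols and rules,
arbitrary statuses, and the six clauses of accessibility. Two points
about these clauses are discussed in Appendix~\ref{app}. First, the
absence of functional arguments in a \emph{basic} type must be
understood hereditarily. The original proof needs this reading too, and
we show that the statement is false without it. Second, the original
argument for the sixth clause uses a substitution that is not always
well typed, and the corresponding clause of \cite{FK19} carries a
restriction on types. With stacks, no restriction is needed.

\medskip

The ingredients come from earlier work. Defining computability by
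termination in a set of contexts is the orthogonality method of Girard
\cite{Girard87} and Parigot \cite{Parigot97}; see also Lindley and Stark
\cite{LS05}, and Riba \cite{Riba07} for its use with rewrite rules.
Interpreting positive types by fixpoints goes back to Mendler
\cite{Mendler87}. Interpretations of inductive types through their
eliminators were studied by Matthes \cite{Matthes98} and combined with
the General Schema by Blanqui \cite{B03}. This last work is the closest
to our definition; it uses recursors and stays within candidates.
Finally, extracting a non-computable call with computable arguments is
the idea behind static dependency pairs \cite{KISB09,FK19}, which adapt
the method of Arts and Giesl \cite{AG00}. Our contribution is the
combination of these ideas into a short proof, and the treatment of the
sixth clause.


\section{Preliminaries}
\label{sec-prelim}

\emph{Types} $s,t,\ldots$ are built with $\to$ from a set $\cB$ of
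\emph{base types} $\bs,\bt,\ldots$ There are infinitely many variables
of each type. Each \emph{function symbol} $f\in\cF$ and each
\emph{metavariable} $Z$ has a declaration
$s_1,\ldots,s_n\Rightarrow s$, giving the types of its $n\ge0$ arguments
and of its result. \emph{Metaterms} are the well-typed expressions
\[
  m ::= x \mid [x]m \mid f(m_1,\ldots,m_n) \mid Z(m_1,\ldots,m_n),
\]
taken up to renaming of bound variables. The abstraction $[x]m$ binds
$x$, and has type $s\to t$ when $x:s$ and $m:t$. We write $\FV(m)$ for
the set of free variables of $m$, and say that $m$ is \emph{closed} if
this set is empty. \emph{Terms} $u,v,w,\ldots$ are the metaterms without
metavariables.

A \emph{substitution} $\theta$ replaces finitely many variables by terms
of the same types. We write $\theta_x^v$ for the substitution that sends
$x$ to $v$ and agrees with $\theta$ elsewhere. A \emph{valuation}
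$\sigma$ assigns to each $Z:\vec s\Rightarrow s$ distinct parameters
$\vec y:\vec s$ and a term $w:s$. It turns metaterms into terms by
$Z(\vec m)\sigma=w\{\vec y\mapsto\vec m\sigma\}$, leaving variables
unchanged and commuting with the other constructions. Both operations
avoid capture.

We always apply the substitution first, as in $m\theta\sigma$. This term
depends on $\theta$ only through its values on $\FV(m)$. We have
$x\theta\sigma=x\theta$ and
$f(\vec m)\theta\sigma=f(\vec m\theta\sigma)$, as well as
\begin{align}
  ([x]m)\theta\sigma &= [y]w,
    &&\text{where $w\{y\mapsto v\}=m\theta_x^v\sigma$ for all $v$,}
    \tag{E1}\label{eq-abs}\\
  Z(\vec m)\theta\sigma &= Z(\vec x)\{\vec x\mapsto\vec m\theta\sigma\}\sigma
    &&\text{for distinct variables $\vec x$.}
    \tag{E2}\label{eq-meta}
\end{align}

\begin{dfn}[$\beta$-IDTS]
A \emph{rule} is a pair $f(\vec l)\to r$ of closed metaterms of the same
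type, such that the metavariables of $r$ occur in $\vec l$, and those of
$\vec l$ have distinct bound variables as arguments. A rewrite step
replaces a subterm $f(\vec l\sigma)$ by $r\sigma$. A
\emph{$\beta$-IDTS} is an alphabet and a set of rules which contain, for
all types $s$ and $t$, a symbol $@:(s\to t),s\Rightarrow t$ whose only
rule is
\[
  @([x]Z(x),Z')\to Z(Z'). \tag{$\beta$}
\]
\end{dfn}

Rewriting is stable under substitution. We write $@(u,\vec v)$ for an
iterated application. A term is \emph{strongly normalizing} (SN) if no
infinite reduction starts from it. Subterms and reducts of SN terms are
SN.


\section{Definition of the General Schema}
\label{sec-schema}

The definitions of this section are those of \cite{B00}. For each base
type $\bs$, some symbols with result type $\bs$ are designated as its
\emph{constructors}. Let $\le_\cB$ be the least quasi-ordering such that
$\bt\le_\cB\bs$ whenever $\bt$ occurs in an argument type of a
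constructor of $\bs$. Let $\le_\cF$ be the least quasi-ordering such
that $g\le_\cF f$ whenever $g$ occurs in the right-hand side of a rule
$f(\vec l)\to r$. Their strict parts are $<_\cB$ and $<_\cF$, and their
equivalences are $=_\cB$ and $=_\cF$.

An occurrence in a type is \emph{positive} if the path to it enters the
left side of an arrow an even number of times, and \emph{negative}
otherwise. A constructor of $\bs$ is \emph{positive} if the types
$\bt=_\cB\bs$ have only positive occurrences in its argument types. A
base type $\bs$ is \emph{basic} if no constructor of a type
$\bt\le_\cB\bs$ has an argument of function type (see
Appendix~\ref{app}).

Each symbol $f$ has a \emph{status} $\stat_f$, a finite list of sets of
argument positions \cite{BJO02}. A status $\stat$ extends an ordering
$<$ to sequences of arguments: each set of positions selects a multiset,
and the resulting lists of multisets are compared lexicographically,
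using the multiset extension of $<$ \cite{DM79}. This gives a
quasi-ordering $\le_\stat$ with strict part $<_\stat$. We use only three
standard facts:
\begin{clauses}
\item[(S1)] $<_\stat$ is well-founded if $<$ is;
\item[(S2)] if $\vec a<_\stat\vec b$ and $\varphi$ is strictly
  increasing on the entries of $\vec a$ and $\vec b$, then
  $\varphi(\vec a)<_\stat\varphi(\vec b)$;
\item[(S3)] if $a_i\le b_i$ for all $i$, then $\vec a\le_\stat\vec b$.
\end{clauses}

\noindent{\bf Assumptions (A)}
\begin{clauses}
\item[(A1)] All constructors are positive.
\item[(A2)] Constructors have no rules.
\item[(A3)] The orderings $<_\cB$ and $<_\cF$ have no infinite
  descending chains.
\item[(A4)] Symbols equivalent under $=_\cF$ have the same status.
\end{clauses}

\begin{dfn}[Accessible subterms]
\label{dfn-acc}
For a metaterm $l$, the set $\Acc(l)$ is generated by the following
clauses:
\begin{clauses}
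\item[(1)] it contains $l$;
\item[(2)] with $[x]m$, it contains $m$;
\item[(3)] with $c(\vec m)$, $c$ a constructor, it contains every $m_i$;
\item[(4)] with $f(\vec m)$, it contains every $m_i$ of basic type;
\item[(5)] with $@(m,x)$, $x\notin\FV(m)\cup\FV(l)$, it contains $m$;
\item[(6)] with $@(x,\vec m)$, $x\notin\FV(\vec m)\cup\FV(l)$, it
  contains every $m_i$.
\end{clauses}
A metavariable $Z$ is \emph{accessible} in $\vec l$ if
$Z(\vec x)\in\Acc(l_i)$ for some $i$ and some distinct variables
$\vec x$.
\end{dfn}

\begin{dfn}[Covered subterms]
The strict \emph{covered-subterm ordering} $\cov$ is the least
transitive relation such that $[\vec x]m\cov[\vec x]C[m]$ whenever $C$
is a non-empty context with only function symbols above its hole. The
sequence $\vec x$ may be empty.
\end{dfn}

\begin{dfn}[General Schema]
The \emph{computable closure} $\CC_f(\vec l)$ is the least set of
metaterms that contains the variables and is closed under the well-typed
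formation of:
\begin{clauses}
\item[--] abstractions $[x]m$;
\item[--] $Z(\vec m)$, for $Z$ accessible in $\vec l$;
\item[--] $g(\vec m)$, when $g$ is a constructor, $g$ is $@$, or
  $g<_\cF f$;
\item[--] $g(\vec m)$, when $g=_\cF f$ and
  $\vec m\cov_{\stat_f}\vec l$.
\end{clauses}
A rule $f(\vec l)\to r$ \emph{follows the General Schema} when $r$
belongs to $\CC_f(\vec l)$.
\end{dfn}

The next property is all that we shall use about the closure.

\begin{prop}
\label{prop-gs}
Under (A), if $f(\vec l)\to r$ follows the General Schema, then:
\begin{clauses}
\item[(G1)] every metavariable of $r$ is accessible in $\vec l$;
\item[(G2)] $\vec m\cov_{\stat_f}\vec l$ for every subterm $g(\vec m)$
  of $r$ with $g=_\cF f$.
\end{clauses}
\end{prop}

\begin{proof}
Every subterm of $r$ other than a variable is formed by one of the four
clauses. So it suffices to see that the third is not used with
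$g=_\cF f$. A constructor or a symbol $@$ is equivalent only to itself.
But $f$ is not a constructor, and if $f$ is $@$ then $r=Z(Z')$ contains
no function symbol.
\end{proof}


\section{Termination proof}
\label{sec-proof}

Fix a $\beta$-IDTS that satisfies (A) and whose rules follow the General
Schema. For each constructor $c:s_1,\ldots,s_n\Rightarrow\bs$ and each
$i\in\{1,\ldots,n\}$, add a new non-constructor symbol
$\pi_{c,i}:\bs\Rightarrow s_i$, called a \emph{projection}, with the
single rule
\[
  \pi_{c,i}(c(Z_1,\ldots,Z_n))\to Z_i .
\]
These rules follow the schema. Each projection is unrelated to every
other symbol by $\le_\cF$, so (A) still holds. It is enough to prove
that the enlarged system terminates, and we work in it from now on.

A \emph{stack} is a finite sequence of terms and projections. It acts on
a term as follows, $\eps$ being the empty stack:
\[
  u\cdot\eps=u,\qquad
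  u\cdot vS=@(u,v)\cdot S,\qquad
  u\cdot\pi S=\pi(u)\cdot S .
\]
We say that $S$ is a stack \emph{for} the type $t$, or for a term $u:t$,
if $u\cdot S$ is well typed.

\begin{lem}[Computability]
\label{lem-exist}
There is a set of terms, called \emph{computable}, with the following
property. Call a stack a \emph{test} if all its terms are computable.
Then
\begin{center}
$u$ is computable \quad iff \quad $u\cdot S$ is SN for every test $S$
for $u$.
\end{center}
\end{lem}

\begin{proof}
If $T_t$ is a set of stacks for $t$, let $T_t^\bot$ be the set of terms
$u:t$ such that $u\cdot S$ is SN for all $S\in T_t$. We look for sets
satisfying
\begin{align}
  T_{s\to t}&=\{\eps\}\cup\{vS\mid v\in T_s^\bot,\ S\in T_t\},
    \tag{T1}\label{eq-arrow}\\
  T_\bs&=\{\eps\}\cup\{\pi_{c,i}S\mid
     c:\vec s\Rightarrow\bs\text{ a constructor},\ S\in T_{s_i}\}.
    \tag{T2}\label{eq-base}
\end{align}
Take \eqref{eq-arrow} as the definition of $T_t$ from the sets attached
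to the base types of $t$. Since $\bot$ reverses inclusions, $T_t$ is
increasing in $T_\bs$ if $\bs$ occurs only positively in $t$, and
decreasing if $\bs$ occurs only negatively.

We solve \eqref{eq-base} for one $=_\cB$-class $K$ at a time, by
well-founded recursion on $<_\cB$. The right-hand sides for $\bs\in K$
involve only lower classes, which are already treated, and $K$ itself.
By (A1), they are increasing in the family $(T_\bs)_{\bs\in K}$, which
ranges over a product of powersets. A monotone map on a complete lattice
has a fixpoint \cite{Tarski55}, and we take the least one.

Call $u:t$ computable if $u\in T_t^\bot$. By \eqref{eq-arrow},
\eqref{eq-base} and induction on its length, a stack for $t$ belongs to
$T_t$ exactly when it is a test.
\end{proof}

Only the statement of this lemma is used below. It shows at once that a
computable term $u$ is SN (take the empty test), that its reducts are
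computable, and that $u\cdot S$ is computable for every test $S$ for $u$
(concatenate tests).

\begin{lem}[Building computable terms]
\label{lem-head}
A term $u$ is computable in each of the following cases:
\begin{clauses}
\item[(a)] $u$ is a variable;
\item[(b)] $u=[x]w$, and $w\{x\mapsto v\}$ is computable for every
  computable $v$;
\item[(c)] $u=c(\vec u)$, $c$ is a constructor, and the $\vec u$ are
  computable;
\item[(d)] $u=f(\vec u)$, $f$ is not a constructor, the $\vec u$ are SN,
  and $r\sigma$ is computable whenever $f(\vec l)\to r$ is a rule and
  $\vec u\to^*\vec l\sigma$ componentwise.
\end{clauses}
\end{lem}

\begin{proof}
The immediate subterms of $u$ are SN; for (b), take $v=x$, case (a)
being proved first. Suppose that $S$ is a test and that $u\cdot S$ has
an infinite reduction. This reduction cannot stay forever inside the
immediate subterms of $u$ and the terms of $S$. So, after finitely many
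such steps, it reaches a term $u'\cdot S'$, with $S'$ again a test, and
then makes a step at the root of $u'$ or at one of the symbols $@$,
$\pi$ contributed by $S'$.

Such a symbol heads a redex only if its first argument is an abstraction
or is headed by a constructor, which can happen only for the innermost
one. Moreover, variables, abstractions and constructor-headed terms are
not redexes. Hence there is no such step in case (a), and in the other
cases the step is
\[
\begin{array}{lrcll}
\text{(b)} & ([x]w')\cdot vS'' &\to& w'\{x\mapsto v\}\cdot S''
   & \text{with } w\to^*w',\\[2pt]
\text{(c)} & c(\vec u\,')\cdot\pi_{c,i}S'' &\to& u'_i\cdot S''
   & \text{with } u_i\to^*u'_i,\\[2pt]
\text{(d)} & f(\vec l\sigma)\cdot S' &\to& r\sigma\cdot S'
   & \text{with } \vec u\to^*\vec l\sigma.
\end{array}
\]
By the hypotheses and closure under reduction, the result is a
computable term followed by a test. It is therefore SN, a contradiction.
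\end{proof}

A substitution $\theta$ is \emph{computable} if every $x\theta$ is. By
(a), it suffices to check this for the variables that $\theta$ moves.

\begin{lem}[Accessibility]
\label{lem-acc}
Let $l$ be closed and $l\sigma$ computable. Then $m\theta\sigma$ is
computable for every $m\in\Acc(l)$ and every computable $\theta$.
\end{lem}

\begin{proof}
We follow the clauses of Definition~\ref{dfn-acc}, proving the claim for
all $\theta$ at once.
\begin{clauses}
\item[(1)] $l\theta\sigma=l\sigma$.

\item[(2)] By \eqref{eq-abs}, $m\theta\sigma$ is a reduct of the
  computable term $@(([x]m)\theta\sigma,x\theta)$.

\item[(3)] $m_i\theta\sigma$ is a reduct of the computable term
  $\pi_{c,i}(c(\vec m)\theta\sigma)$.

\item[(4)] $m_i\theta\sigma$ is SN, as a subterm of a computable term. A
  stack for a basic type consists of projections only, and projections
  preserve SN: if $u$ is SN, an infinite reduction from $\pi(u)$ would
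  have to make a root step, and the first one gives a subterm of a
  reduct of $u$.

\item[(5)] Let $u=m\theta\sigma$. Since $x\notin\FV(m)$, the induction
  hypothesis for $\theta_x^v$ says that $@(u,v)$ is computable for every
  computable $v$. Thus $u\cdot S$ is SN for every non-empty test $S$,
  and $u$ itself is SN as a subterm of $@(u,x)$.

\item[(6)] Let $\vec u=\vec m\theta\sigma$, and let $S$ be a test for
  $u_i$. Put
  \[
    v=[\vec y]\,@(z,\;y_i\cdot S),
  \]
  where $\vec y$ and $z$ are fresh variables, the $\vec y$ have the
  types of the $\vec u$, and the type of $z$ is chosen so that $v$ has
  the type of $x$. If the terms $\vec w$ are computable, then
  $w_i\cdot S$ is SN. So $@(z,w_i\cdot S)$ is computable by
  Lemma~\ref{lem-head}(d), since $z$ does not reduce to an abstraction.
  Hence $v$ is computable, by repeated use of Lemma~\ref{lem-head}(b).
  Since $x\notin\FV(\vec m)$, the induction hypothesis for $\theta_x^v$
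  says that $@(v,\vec u)$ is computable. This term reduces to
  $@(z,u_i\cdot S)$, so $u_i\cdot S$ is SN.\qedhere
\end{clauses}
\end{proof}

\begin{lem}[Locating a failure]
\label{lem-locate}
If $r\sigma$ is not computable, then there are a subterm $a(\vec m)$ of
the metaterm $r$, with $a$ a function symbol or a metavariable, and a
computable $\theta$, such that the terms $\vec m\theta\sigma$ are
computable and $a(\vec m)\theta\sigma$ is not.
\end{lem}

\begin{proof}
Take a smallest subterm $n$ of $r$ such that $n\theta\sigma$ is not
computable for some computable $\theta$. There is one, since $r$
qualifies with the identity substitution. It is not a variable, because
$\theta$ is computable. It is not an abstraction, by minimality,
\eqref{eq-abs} and Lemma~\ref{lem-head}(b). So $n=a(\vec m)$, and the
$\vec m\theta\sigma$ are computable by minimality.
\end{proof}

It remains to measure arguments. For an SN term $u$, let
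$h(u)=\sup\{h(v)+1\mid u\to v\}$ be the ordinal height of its reduction
tree, and let $\mu(u)$ be the pair formed by $h(u)$ and the size of $u$.
Pairs are ordered lexicographically. Reduction decreases $\mu$, and
\begin{equation}
  \text{if $m\cov l$ and $l\theta\sigma$ is SN, then $m\theta\sigma$ is
  SN and $\mu(m\theta\sigma)<\mu(l\theta\sigma)$.}
  \tag{M}\label{eq-mu}
\end{equation}
Indeed, for a generating pair of $\cov$, the two instances have the form
$[\vec x]w$ and $[\vec x]C[w]$ with $C$ non-empty. The first is smaller
in size, and $h([\vec x]w)=h(w)\le h([\vec x]C[w])$ since abstractions
are not redexes.

\begin{thm}[Strong normalization {\cite[Theorem~15]{B00}}]
\label{thm-sn}
In a $\beta$-IDTS that satisfies (A) and whose rules follow the General
Schema, every term is strongly normalizing.
\end{thm}

\begin{proof}
We show that every term is computable. Say that a term $f(\vec u)$ is
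\emph{bad} if the $\vec u$ are computable and $f(\vec u)$ is not. If
some term is not computable, then Lemma~\ref{lem-locate}, applied to
this term, gives a bad term. By (A3), (A4) and (S1), we can choose a bad
term $f(\vec u)$ such that $f$ is $<_\cF$-minimal among the heads of bad
terms, and $\mu(\vec u)$ is $<_{\stat_f}$-minimal among the bad terms
whose head is equivalent to $f$.

By Lemma~\ref{lem-head}(c) and (d), there are a rule $f(\vec l)\to r$
and a valuation $\sigma$ such that $\vec u\to^*\vec l\sigma$ and
$r\sigma$ is not computable. The terms $\vec l\sigma$ are computable, as
reducts of the $\vec u$. Let $a(\vec m)$ and $\theta$ be given by
Lemma~\ref{lem-locate} for $r\sigma$.

If $a$ were a metavariable, then (G1) would give
$a(\vec x)\in\Acc(l_i)$ for some $i$ and distinct $\vec x$, and
$a(\vec m)\theta\sigma$ would be computable by \eqref{eq-meta} and
Lemma~\ref{lem-acc}. So $a$ is a function symbol, and
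$a(\vec m\theta\sigma)$ is bad. Since $a$ occurs in $r$, we have
$a\le_\cF f$, hence $a=_\cF f$ by the choice of $f$. Now (G2) gives
$\vec m\cov_{\stat_f}\vec l$. By \eqref{eq-mu}, (S2) and (S3), and since
the $\vec l$ are closed,
\[
  \mu(\vec m\theta\sigma)\;<_{\stat_f}\;\mu(\vec l\theta\sigma)
  \;=\;\mu(\vec l\sigma)\;\le_{\stat_f}\;\mu(\vec u).
\]
This contradicts the choice of $\vec u$.
\end{proof}


\section{Conclusion}

Once projections are added, computability for the General Schema can be
defined as termination under all tests. The role of each hypothesis is
then easy to see. Positivity and the well-foundedness of $<_\cB$ serve
only to show that this circular definition has a solution. Accessibility
prevents a failure from being located at a metavariable. The precedence
and the statuses prevent it from being located at a function symbol.

Like \cite{B00}, we have not treated recursive calls such as
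$f(\mathit{lim}(F))\to\mathit{lim}([x]f(@(F,x)))$, which lie outside
this schema and are covered by the criteria of \cite{BJO02,B16,FK19}.
They would require a finer measure than $\mu$.


\appendix

\section{Two remarks on accessibility}
\label{app}

Both remarks use a base type $\mathtt{n}$ without constructors, and a
base type $\mathtt{o}$ with one constructor
$\mathit{lam}:(\mathtt{n}\to\mathtt{n})\Rightarrow\mathtt{o}$.

\subsection*{Basic types}

In \cite{B00}, a type is called basic when its constructors are positive
and have no functional arguments. We have applied this condition to the
lower types as well, as is done explicitly for the basic sorts of
\cite{BJO99} and the primitive types of \cite{B03}. The proof in
\cite{B00} depends on this reading when it identifies computability with
strong normalization at basic types.

If only the constructors of the type itself were inspected, the theorem
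would fail. A type $\mathtt{b}$ with the single constructor
$\mathit{box}:\mathtt{o}\Rightarrow\mathtt{b}$ would then be basic. Take
two non-constructor symbols $k:\mathtt{b}\Rightarrow\mathtt{n}$ and
$\mathit{app}:\mathtt{n},\mathtt{n}\Rightarrow\mathtt{n}$, and the rule
\[
  \mathit{app}(k(\mathit{box}(\mathit{lam}(F))),X)\to @(F,X).
\]
The assumptions (A) hold, and $F$ would be accessible by clauses (4) and
(3), so the rule would follow the schema. Yet, with
$\delta=k(\mathit{box}(\mathit{lam}([x]\mathit{app}(x,x))))$,
\[
  \mathit{app}(\delta,\delta)\to @([x]\mathit{app}(x,x),\delta)
  \to\mathit{app}(\delta,\delta).
\]

\subsection*{Arguments of a bound variable}

For clause (6), the proof of \cite[Lemma~10]{B00} replaces $x$ by
$[\vec y]y_i$. This is well typed only if $m_i$ and $@(x,\vec m)$ have
the same type. Fuhs and Kop \cite{FK19} allow more: in an ordering on
base types, the final result type of $m_i$ must be at most that of $x$.
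Neither condition covers the rule
\[
  g([x]@(x,\mathit{lam}(F)))\to F,
  \qquad\text{where } x:\mathtt{o}\to\mathtt{n}.
\]
Indeed, to reach $F$ in their sense, one needs $\mathtt{o}\le\mathtt{n}$
to pass through $x$, and $\mathtt{n}<\mathtt{o}$ to pass through
$\mathit{lam}$. The rule does follow the General Schema, by clauses (2),
(6) and (3), so Theorem~\ref{thm-sn} applies to it. In
Lemma~\ref{lem-acc}, the term substituted for $x$ runs a test on its
argument and does not have to return that argument. This is why the two
types need not be related.


\end{document}
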